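\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{On the H\"older and Lipschitz types of semialgebraic germs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ and $Y$ be germs of definable sets which are bi-$\alpha$-H\"older equivalent for every $\alpha<1$. It is asked in~\cite{HNNV25} whether $X$ and $Y$, or at least their tangent cones, must be bi-Lipschitz equivalent. We show that both answers are negative in the semialgebraic category, in the subanalytic category, and in the definable category of any o-minimal structure. In each dimension $d\geq6$ there are infinitely many normally embedded semialgebraic isolated singularities which are semialgebraically bi-$\alpha$-H\"older equivalent for every $\alpha<1$, although no two of their tangent cones are definably homeomorphic.
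\end{abstract}

\section{Introduction}

The bi-Lipschitz classification of tame sets has no moduli. This was discovered by T.~Mostowski~\cite{Mo85} for complex analytic sets and extended to subanalytic sets by A.~Parusi\'nski~\cite{Pa94}. G.~Valette~\cite{Va05} then showed that the homeomorphisms may be chosen as tame as the sets. Much of the subject is now developed with sets and maps both definable in an o-minimal structure (see for instance~\cite{BG22}).

Between the topological and the Lipschitz classifications lie the bi-$\alpha$-H\"older ones, $0<\alpha<1$, and one may hope to recover the Lipschitz type as $\alpha$ tends to $1$. A.~Fernandes, J.~E.~Sampaio and J.~P.~Silva~\cite{FSS18} proved that this happens for complex curves. They also observed that it fails for the graph of $|x\log|x||$, which is not subanalytic. In~\cite{HNNV25}, A.~V.~Q.~Huynh, M.~B.~Nguyen, N.~X.~V.~Nguyen and M.~Q.~Vu consider two definable germs which are bi-$\alpha$-H\"older equivalent for all $\alpha<1$, and raise two questions. Are the germs bi-Lipschitz equivalent? Are their tangent cones bi-Lipschitz equivalent? For polynomially bounded structures, they prove that normal embeddedness, the dimension of the tangent cone and the homotopy groups of its link are preserved.

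We answer both questions negatively in the definable category, with semialgebraic and even real algebraic examples. To our knowledge, no subanalytic examples were known. We attach a germ $X_L$ of dimension $6$ to each closed simply connected smooth $4$-manifold $L$. Two such germs are semialgebraically bi-$\alpha$-H\"older equivalent for all $\alpha<1$ exactly when the manifolds are homeomorphic. They are definably bi-Lipschitz equivalent exactly when the manifolds are diffeomorphic. Thus exotic smooth structures split one H\"older class into infinitely many Lipschitz classes.

Our obstruction uses the definability of the bi-Lipschitz map. If arbitrary bi-Lipschitz maps between semialgebraic germs are allowed, the two questions are not decided here (see Remark~\ref{re:limits}).

The use of cones over $h$-cobordant manifolds goes back to J.~Milnor's counterexample to the Hauptvermutung~\cite{Mi61}; see also~\cite{SS79} for the Lipschitz category. Such cones are homeomorphic by an infinite repetition, which cannot be semialgebraic. The point of our construction is to let the cone appear only between the scales $t^2$ and $t$, at distance $t$ from the origin. A H\"older map can cross this range in finitely many repetitions.

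\section{Review}

The word ``definable'' refers to an arbitrary o-minimal expansion of the real field, for which we follow~\cite{vdD98}. Semialgebraic sets are definable in every such structure, and relatively compact subanalytic sets are definable in $\R_{\rm an}$. Germs are taken at the origin and carry the Euclidean distance. We write $A\lesssim B$ if $A\leq CB$ for a constant $C$ independent of the points considered, and $A\asymp B$ if $A\lesssim B\lesssim A$.

\subsection{Equivalences of germs}

Let $0<\alpha\leq1$. A homeomorphism of germs $h\colon X\to Y$ is bi-$\alpha$-H\"older if, on suitable representatives, $|h(p)-h(p')|\lesssim|p-p'|^\alpha$ and likewise for $h^{-1}$. For $\alpha=1$ it is called bi-Lipschitz. A germ is normally embedded if it has a representative in which any two points $p,p'$ are joined by a path of length $\lesssim|p-p'|$. For such germs it makes no difference whether one uses the Euclidean or the inner distance.

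If $\alpha$ is rational, a definable function $f\colon A\to\R$ which is $\alpha$-H\"older with constant $C$ has the definable $\alpha$-H\"older extension
\begin{equation}\label{eq:ext}
x\mapsto\inf_{a\in A}\bigl(f(a)+C|x-a|^\alpha\bigr).
\end{equation}

\subsection{Tangent cones}\label{sub:cones}

The tangent cone $C(X)$ is the set of limits of sequences $x_i/s_i$, with $x_i\in X$ and $s_i\to0^+$. A definable bi-Lipschitz homeomorphism $h\colon X\to Y$ induces a definable bi-Lipschitz homeomorphism $C(X)\to C(Y)$ (see~\cite{BL07,Sa16}). Let us recall why.

Extend $h$ and $h^{-1}$ by~\eqref{eq:ext} to definable Lipschitz maps $f$ and $g$. For each vector $v$, the curve $s\mapsto f(sv)/s$ is bounded and definable, so it has a limit $df(v)$ as $s\to0^+$. The map $df$ is definable and Lipschitz, and $x_i/s_i\to v$ implies $h(x_i)/s_i\to df(v)$. Hence $df$ and $dg$ restrict to mutually inverse maps between $C(X)$ and $C(Y)$.

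\subsection{Triangulations}\label{sub:tri}

A compact definable set has a definable triangulation compatible with any given definable subset~\cite[Ch.~8]{vdD98}. We shall use the o-minimal Hauptvermutung of M.~Shiota (see~\cite{Sh97,Sh14}, and~\cite{SY84} for the subanalytic case):
\begin{equation}\label{eq:haupt}
\text{definably homeomorphic compact polyhedra are PL homeomorphic.}
\end{equation}

For a compact definable set $A$, let $\Sing A$ be the set of points near which $A$ is not a topological manifold, with or without boundary. It is a subcomplex of every triangulation. Denote by $\Lk(A)$ the set of PL types of the links in $A$ of the simplices of maximal dimension of $\Sing A$. This set does not change under subdivision. By~\eqref{eq:haupt}, it is therefore independent of the definable triangulation and invariant under definable homeomorphisms.

A Nash submanifold of $\R^N$ is a smooth submanifold which is semialgebraic. Every closed smooth manifold is diffeomorphic to a Nash submanifold of a Euclidean sphere. Diffeomorphic compact Nash submanifolds are related by a semialgebraic diffeomorphism (see~\cite{Na52} and~\cite[\S\S8.9, 14.1]{BCR98}).

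A compact Nash submanifold has a smooth triangulation, in the sense of~\cite{Wh40}, which is semialgebraic. To obtain one, compose a close secant approximation of any smooth triangulation with the nearest point retraction. Its semialgebraic and smooth structures thus define the same PL type.

\subsection{Manifolds of dimension four}

We need the following results on closed simply connected smooth $4$-manifolds.
\begin{enumerate}[(M1)]
\item If two of them are homotopy equivalent, they are smoothly $h$-cobordant~\cite{Wa64} and homeomorphic~\cite{Fr82}.
\item If two of them are PL homeomorphic, they are diffeomorphic~\cite{Ce68,HM74}.
\item Infinitely many of them are homeomorphic to $\C P^2\#9\overline{\C P}{}^2$ and pairwise not diffeomorphic (see~\cite{FM88,OV86}, which extend~\cite{Do87}).
\end{enumerate}
We also use the $s$-cobordism theorem~\cite{Ke65}. Since the Whitehead group of $\Z$ vanishes, it says that a compact smooth $h$-cobordism of dimension at least $6$ with fundamental group $\Z$ is a product.

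\section{Main theorem}

Fix an integer $k\geq0$. Let $\Sigma\subset\R^{k+1}$ be the unit sphere if $k\geq1$, and the point $\{1\}$ if $k=0$. This factor only serves to raise the dimension. Denote by $S^1$ the unit circle of $\C$.

\begin{definition}\label{def:X}
Let $L$ be a compact Nash submanifold of the unit sphere of $\R^N$. For $(t,z,y,u)\in[0,1]\times S^1\times\Sigma\times L$, put
\[
\rho(t,z)=\sqrt{|z-1|^2+t^2},\qquad
\Phi(t,z,y,u)=\bigl(t,\;tz,\;ty,\;t\rho(t,z)\,u\bigr).
\]
We denote by $X_L$ the image of $\Phi$, and also its germ at the origin. We call $t$ the height.
\end{definition}

The map $\Phi$ is a semialgebraic smooth embedding on $\{t>0\}$. Hence the germ $X_L$ has dimension $\dim L+k+2$ and is smooth away from the origin. Its tangent cone is
\begin{equation}\label{eq:cone}
C(X_L)=\bigl\{(t,\;tz,\;ty,\;t|z-1|\,u);\ t\geq0,\ z\in S^1,\ y\in\Sigma,\ u\in L\bigr\}.
\end{equation}

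We shall first see that this cone remembers the PL type of $L$. We shall then cut the circle at height $t$ into $2n$ arcs, on each of which $\rho$ varies by a factor of order $t^{-1/n}$. A periodic homeomorphism $\R\times L\to\R\times L'$, spread over these arcs, distorts distances by a fixed power of $t^{-1/n}$. This gives a H\"older exponent $1-O(1/n)$.

\begin{lemma}\label{le:dist}
One has
\begin{equation}\label{eq:dist}
|\Phi(t,z,y,u)-\Phi(t',z',y',u')|\asymp|t-t'|+t\bigl(|z-z'|+|y-y'|+\rho(t,z)|u-u'|\bigr).
\end{equation}
If $L$ is connected, then $X_L$ is normally embedded.
\end{lemma}

\begin{proof}
The function $\rho$ is bounded and $1$-Lipschitz, so $\Phi$ is Lipschitz in $t$, uniformly in the other variables. Moreover, $|t-t'|$ is bounded by the left hand side of~\eqref{eq:dist}. By the triangle inequality, it is therefore enough to treat the case $t=t'$. In that case the estimate follows from the fact that $|\rho(t,z)u-\rho(t,z')u'|$ differs from $\rho(t,z)|u-u'|$ by at most $|z-z'|$.

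If $L$ is connected, join the two points by moving successively $u$, $z$, $y$ and $t$ along shortest paths. On a compact connected submanifold, the inner and the Euclidean distances are comparable. Hence the length of each piece is bounded, up to a constant, by the corresponding term of~\eqref{eq:dist}.
\end{proof}

\begin{lemma}\label{le:link}
Let $L$ and $L'$ be as in Definition~\ref{def:X}, both of dimension $4$. If the germs of $C(X_L)$ and $C(X_{L'})$ are definably homeomorphic, then $L$ and $L'$ are PL homeomorphic.
\end{lemma}

\begin{proof}
(i) Let $K_L$ be the part of $C(X_L)$ of height at most $1$. Let $P$ be the polyhedron obtained from $[0,1]\times L$ by attaching a single cone over $\{0,1\}\times L$, with vertex $*$. By~\eqref{eq:cone}, $K_L$ is semialgebraically homeomorphic to the cone over $P\times\Sigma$.

Outside the cone over $\{*\}\times\Sigma$, this is a manifold with boundary. That subcone has codimension $5$ and, away from the apex, it disconnects small neighborhoods of its points. It is therefore equal to $\Sing K_L$, which has pure dimension $k+1$. Since the link of $*$ in $P$ is $L\sqcup L$, we get
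\[
\Lk(K_L)=\{L\sqcup L\}.
\]

\noindent
(ii) Let $\varphi$ be a definable homeomorphism between the two germs. For small $\tau>0$, the set $A=\varphi(\tau K_L)$ is a compact definable neighborhood of the origin in $K_{L'}$. By~(i), $\Sing A$ has dimension $k+1$ and $\Lk(A)=\{L\sqcup L\}$.

Triangulate $K_{L'}$ so that $A$ is a subcomplex. Some open $(k+1)$-simplex $\sigma$ of $\Sing K_{L'}$ meets the interior of $A$. Then $\sigma$ lies in $\Sing A$, and its star is contained in $A$. Its link thus belongs both to $\Lk(A)$ and to $\Lk(K_{L'})$. So $L\sqcup L$ and $L'\sqcup L'$ are PL homeomorphic, and we conclude by comparing connected components.
\end{proof}

Fix a bi-Lipschitz homeomorphism $e\colon\R/2\Z\to S^1$ which is semialgebraic on $[-1,1]$ and satisfies $e(0)=1$. For example, run through a square at constant speed and project radially.

\begin{definition}\label{def:per}
A periodic equivalence from $L$ to $L'$ is a bi-Lipschitz homeomorphism $G\colon\R\times L\to\R\times L'$ which commutes with the translation $s\mapsto s+2$ and is semialgebraic on $[0,2]\times L$.
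\end{definition}

By periodicity, there is a constant $c$ such that $G$ and $G^{-1}$ move the coordinate $s$ by at most $c$. In particular, $G^{-1}$ is again a periodic equivalence.

\begin{lemma}\label{le:per}
Assume that $L$ and $L'$ are connected, simply connected, of dimension $4$ and homeomorphic. Then there is a periodic equivalence from $L$ to $L'$.
\end{lemma}

\begin{proof}
By (M1), there is an $h$-cobordism $W$ between $L$ and $L'$. The $h$-cobordism $S^1\times W$ has dimension $6$ and fundamental group $\Z$, so it is a product. Hence there is a diffeomorphism $g\colon S^1\times L\to S^1\times L'$, which may be chosen semialgebraic by~\S\ref{sub:tri}. Composing with $z\mapsto\bar z$ if necessary, we may assume that $g$ induces the identity of $\Z$ on fundamental groups.

Let $G$ be a lift of $g$ to the universal coverings given by $e\times\id$. It commutes with the translation by $2$. Locally it is a composition of semialgebraic bi-Lipschitz maps. The required global properties follow by compactness and periodicity.
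\end{proof}

\begin{lemma}\label{le:holder}
Assume that there is a periodic equivalence $G$ from $L$ to $L'$. Then for every $\alpha<1$ there is a semialgebraic bi-$\alpha$-H\"older homeomorphism of germs $X_L\to X_{L'}$ which preserves the height.
\end{lemma}

\begin{proof}
Let $c$ be as above and let $n>c+3$ be an integer. We work at heights $0<t\leq2^{-n}$ and put $\lambda=t^{-1/n}$, so that $\lambda\geq2$.

\medskip\noindent
(i) We first change coordinates on the circle. Let $\chi_t\colon[-n,n]\to[-1,1]$ be the odd function which is affine between consecutive integers and satisfies
\[
\chi_t(j)=t\lambda^j=t^{1-j/n}\qquad(1\leq j\leq n).
\]
It induces a homeomorphism $\R/2n\Z\to\R/2\Z$. Let $z_t(s)=e(\chi_t(s))$ and $w(s)=t\lambda^{\|s\|}$, where $\|s\|$ is the distance from $s$ to $2n\Z$.

On $[j,j+1]$, for $0\leq j<n$, the slope of $\chi_t$ lies between $t\lambda^{j+1}/2$ and $t\lambda^{j+1}$. On the same interval, $t+\chi_t$ lies between $t\lambda^j$ and $2t\lambda^{j+1}$. Since $\rho(t,e(x))\asymp t+|x|$ for $|x|\leq1$, we obtain
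\begin{equation}\label{eq:w}
\begin{gathered}
w(s)/2\leq\partial_s\chi_t(s)\leq\lambda w(s),\qquad
\lambda^{-1}w(s)\lesssim\rho(t,z_t(s))\lesssim\lambda w(s),\\
w(s')\leq\lambda^{|s-s'|}w(s).
\end{gathered}
\end{equation}

Put $\Psi(t,s,y,u)=\Phi(t,z_t(s),y,u)$, and define $\Psi'$ in the same way for $L'$. Define $h\colon X_L\to X_{L'}$ by $h(0)=0$ and
\begin{equation}\label{eq:h}
h\bigl(\Psi(t,s,y,u)\bigr)=\Psi'(t,s_1,y,u_1),\qquad\text{where }(s_1,u_1)=G(s,u).
\end{equation}
Since $G$ commutes with the translation by $2n$, this is a well defined bijection which preserves the height. It is semialgebraic, because $\chi_t(s)$ is a semialgebraic function of $(t,s)$ and only finitely many periods of $G$ occur. Its inverse is given by the same formula with $G^{-1}$, so it is enough to estimate $h$.

\medskip\noindent
(ii) Let $p$ and $p'$ have the same height $t$. We claim that
\begin{equation}\label{eq:level}
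|h(p)-h(p')|\lesssim\lambda^{c+3}|p-p'|.
\end{equation}
By~\eqref{eq:dist}, we may change the coordinates $u$, $s$ and $y$ one at a time. The case of $y$ is clear from~\eqref{eq:h}.

Let $p=\Psi(t,s,y,u)$ and $p'=\Psi(t,s',y,u')$ with $|s-s'|\leq1$. Write $G(s,u)=(s_1,u_1)$ and $G(s',u')=(s_1',u_1')$. The interval between $s_1$ and $s_1'$ stays within $c+1$ of $s$. By~\eqref{eq:w}, both $\partial_s\chi_t$ and $\rho$ are $\lesssim\lambda^{c+2}w(s)$ on this interval. Using~\eqref{eq:dist} for $L'$ and the Lipschitz property of $G$, we get
\begin{equation}\label{eq:step}
|h(p)-h(p')|\lesssim t\lambda^{c+2}w(s)\bigl(|s-s'|+|u-u'|\bigr).
\end{equation}

If $s=s'$, then $|p-p'|=t\rho(t,z_t(s))|u-u'|$, and~\eqref{eq:level} follows from $w(s)\lesssim\lambda\rho(t,z_t(s))$.

If $u=u'$, note that $\partial_s\chi_t\geq w(s)/(2\lambda)$ between $s$ and $s'$. The right hand side of~\eqref{eq:step} is then $\lesssim t\lambda^{c+3}\ell$, where $\ell$ is the length of the arc described by $z_t$ between $s$ and $s'$. For arbitrary $s$ and $s'$, cut the shorter arc from $z_t(s)$ to $z_t(s')$ into such pieces and add the estimates. This proves~\eqref{eq:level}.

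\medskip\noindent
(iii) One has $|t\,\partial_t\chi_t(s)|\leq|\chi_t(s)|\leq1$ for $s\in[-n,n]$. Hence $t\mapsto tz_t(s)$ is Lipschitz, uniformly in $s$. So is $t\mapsto t\rho(t,z_t(s))$, which is the norm of $(tz_t(s)-t,\,t^2)$. It follows that $\Psi$ and $\Psi'$ are Lipschitz in $t$, uniformly in $(s,y,u)$.

Now let $p$ have height $t$, and let $p'=\Psi(t',s',y',u')$ with $t\leq t'$. Put $p''=\Psi(t,s',y',u')$. By~\eqref{eq:h}, both $|p'-p''|$ and $|h(p')-h(p'')|$ are $\lesssim t'-t\leq|p-p'|$. Applying~\eqref{eq:level} to $p$ and $p''$, we find
\begin{equation}\label{eq:global}
|h(p)-h(p')|\lesssim t^{-\varepsilon}|p-p'|,\qquad\varepsilon=(c+3)/n.
\end{equation}

\medskip\noindent
(iv) Let $p$ and $p'$ have heights $0\leq t\leq t'$, and put $\delta=|p-p'|$. If $\delta<t$, then~\eqref{eq:global} gives $|h(p)-h(p')|\lesssim\delta^{1-\varepsilon}$. If $\delta\geq t$, then $t'\leq2\delta$. As $h$ preserves the height, we get in this case
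\[
|h(p)-h(p')|\leq|h(p)|+|h(p')|\lesssim\delta\lesssim\delta^{1-\varepsilon}.
\]
Thus $h$ is bi-$(1-\varepsilon)$-H\"older. Since $c$ does not depend on $n$, we have $1-\varepsilon\geq\alpha$ for large $n$.
\end{proof}

\begin{theorem}\label{th:main}
Let $L$ and $L'$ be compact, connected, simply connected Nash submanifolds of dimension $4$ of unit spheres.
\begin{enumerate}[\rm(a)]
\item If $L$ and $L'$ are homeomorphic, then $X_L$ and $X_{L'}$ are semialgebraically bi-$\alpha$-H\"older equivalent for every $\alpha<1$. When $k=0$, the converse holds.
\item For any o-minimal structure, the following conditions are equivalent:
\begin{enumerate}[\rm(1)]
\item $L$ and $L'$ are diffeomorphic;
\item $X_L$ and $X_{L'}$ are semialgebraically bi-Lipschitz equivalent;
\item $X_L$ and $X_{L'}$ are definably bi-Lipschitz equivalent;
\item the germs of $C(X_L)$ and $C(X_{L'})$ are definably homeomorphic.
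\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The first assertion follows from Lemmas~\ref{le:per} and~\ref{le:holder}.

Let $k=0$. The sets $\{0<t\leq\tau\}$ form a basis of punctured neighborhoods of the origin in $X_L$. They have the homotopy type of $S^1\times L$, and the inclusions between them are homotopy equivalences. A homeomorphism of germs therefore gives a homotopy equivalence between $S^1\times L$ and $S^1\times L'$. Passing to universal coverings, we see that $L$ and $L'$ are homotopy equivalent, hence homeomorphic by (M1).

\medskip\noindent
(b) Assume (1) and choose a semialgebraic diffeomorphism $f\colon L\to L'$. By~\eqref{eq:dist}, the map $\Phi(t,z,y,u)\mapsto\Phi(t,z,y,f(u))$ is bi-Lipschitz, which gives (2). Condition (2) trivially implies (3), and (3) implies (4) by~\S\ref{sub:cones}. Finally, (4) implies (1) by Lemma~\ref{le:link} and (M2).
\end{proof}

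\begin{corollary}\label{co:main}
Let $d\geq6$. There is an infinite sequence $X_1,X_2,\dots$ of normally embedded semialgebraic germs of dimension $d$, smooth away from the origin, such that for all $i\neq j$:
\begin{enumerate}[\rm(i)]
\item $X_i$ and $X_j$ are semialgebraically bi-$\alpha$-H\"older equivalent for every $\alpha<1$;
\item no bi-Lipschitz homeomorphism $X_i\to X_j$ is definable in any o-minimal structure;
\item no homeomorphism of germs $C(X_i)\to C(X_j)$ is definable in any o-minimal structure.
\end{enumerate}
There is also a sequence of real algebraic germs of dimension $d$, which are smooth manifolds away from the origin, satisfying {\rm(i)--(iii)}.
\end{corollary}

\begin{proof}
Take $k=d-6$ and $X_i=X_{L_i}$, where the $L_i$ are given by (M3). Then apply Lemma~\ref{le:dist} and Theorem~\ref{th:main}.

For the last assertion we use the projective form of the Nash--Tognoli theorem~\cite{Ki76}: a closed smooth submanifold of $\R P^m$ of dimension less than $m/2$ can be approximated by nonsingular algebraic subsets isotopic to it. Starting with a submanifold of an affine chart, we may assume that $L=L_i$ lies in an open hemisphere and that the double cone $\R L$ is algebraic. Consider the algebraic set $\widehat X_L$ of points $(t,\zeta,\eta,v)$ such that
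\[
|\zeta|^2=t^2,\qquad|\eta|^2=t^2,\qquad|v|^2=|\zeta-t|^2+t^4,\qquad v\in\R L,
\]
where the second equation is replaced by $\eta=t$ if $k=0$. Its germ is $X_M\cup(-X_M)$, with $M=L\sqcup(-L)$.

A periodic equivalence from $L$ to $L'$ extends by symmetry to one from $M$ to $M'$. Lemma~\ref{le:holder} does not require connectedness, so it gives bi-$\alpha$-H\"older maps $h\colon X_M\to X_{M'}$. Extend them by $h(-p)=-h(p)$. Two points whose heights $t,t'$ have opposite signs are at distance $\asymp|t|+|t'|$, and so are their images. This proves~(i).

The proof of Lemma~\ref{le:link} applies to the part $\{|t|\leq1\}$ of $C(\widehat X_L)$. Its invariant $\Lk$ is the disjoint union of four copies of $L$. This gives (iii) by (M2), and then (ii) by~\S\ref{sub:cones}.
\end{proof}

\begin{remark}
The H\"older equivalences become ambient after the dimension of the surrounding space is doubled. Let $X,Y\subset\R^m$ and let $h\colon X\to Y$ be semialgebraic and bi-$\alpha$-H\"older, with $\alpha$ rational. Extend $h$ and $h^{-1}$ by~\eqref{eq:ext} to maps $f,g\colon\R^m\to\R^m$. Then
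\[
(x,x')\mapsto\bigl(x'+f(x),\;x-g(x'+f(x))\bigr)
\]
is a semialgebraic bi-$\alpha^2$-H\"older homeomorphism of $(\R^{2m},0)$ which sends $X\times\{0\}$ to $Y\times\{0\}$.
\end{remark}

\begin{remark}
The complexity of the maps in Corollary~\ref{co:main} has to grow at least like a power of $1/(1-\alpha)$. Indeed, suppose that the graph of a bi-$\alpha$-H\"older map $h$ is described by polynomials whose degrees add up to at most $D\geq2$. By quantifier elimination~\cite[Ch.~14]{BPR06}, the graph of its modulus of continuity on a small ball lies in an algebraic curve of degree at most $D^b$, where $b$ depends only on the ambient dimensions. The leading Puiseux exponent of this modulus is at least $\alpha$ and has denominator at most $D^b$. The same holds for $h^{-1}$. Hence $h$ is bi-Lipschitz as soon as $\alpha>1-D^{-b}$.
\end{remark}

\begin{remark}\label{re:limits}
Definability cannot be dropped from Corollary~\ref{co:main}~(iii). In the proof of Lemma~\ref{le:holder}, replace $\chi_t$ by the homeomorphism $\R\to(0,2)$ which is affine between consecutive integers, with values $2^{j}$ for $j\leq0$ and $2-2^{-j}$ for $j\geq0$. The estimates then hold, up to constants, with $\rho=|z-1|$, $w(s)=2^{-|s|}$ and $\lambda=2$. They give a bi-Lipschitz homeomorphism $C(X_L)\to C(X_{L'})$ which uses infinitely many periods of $G$. We do not know whether semialgebraic germs which are bi-$\alpha$-H\"older equivalent for all $\alpha<1$ are always related by some bi-Lipschitz map, not required to be definable.
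\end{remark}

\end{document}
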